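\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Rk}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\slr}{\ensuremath{\mathrm{SL}(3;\mathbb{R})^2}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\CL}{\mathcal{C}l}
\newcommand{\dR}{H^3_{\mathrm{dR}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Closed $\mathrm{SL}(3;\mathbb{R})^2$ 3-forms by stretching coframes]{The relative $\lowercase{h}$-principle for closed $\mathrm{SL}(3;\mathbb{R})^2$ 3-forms by stretching coframes}
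\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short, elementary proof of Mayther's relative $h$-principle for closed \slr\ 3-forms on oriented 6-manifolds. Three explicit changes of coframe make an \slr\ 3-form as large as desired while altering it by an almost exact form. The enlarged form then absorbs any prescribed correction. The proof uses no ampleness, avoidance or transversality, and quotes no convex integration theorem. The same construction shows directly that the Hitchin functional is unbounded above.
\end{abstract}
\maketitle

\section{Introduction}

Convex integration has produced $h$-principles for several classes of closed stable forms. Crowley and Nordstr\"om \cite{CN} treated $\mathrm{G}_2$ 4-forms, Donaldson \cite{Don} treated $\mathrm{SL}(3;\mathbb{C})$ 3-forms, and Mayther \cite{May1} derived these and four further cases from Gromov's theorem on ample relations \cite{Gro}. For \slr\ 3-forms the relation is not ample. Mayther \cite{May2} nevertheless established the $h$-principle, by means of the convex integration with avoidance of Mart\'inez-Aguinaga and del Pino \cite{MdP}. That is the only earlier proof known to us, and the aim here is to replace it with a direct construction. We first fix notation, mostly following \cite{May2}.

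Let $M$ be an oriented 6-manifold, not necessarily compact. A 3-form on $M$ is an \emph{\slr\ 3-form} if at each point it equals
\[
\theta^1\wedge\theta^2\wedge\theta^3+\theta^4\wedge\theta^5\wedge\theta^6
\]
for some oriented basis $\theta^1,\dots,\theta^6$ of the cotangent space. Let $A\subseteq M$ be closed, let $\alpha\in\dR(M)$, and let $\rho_r$ be a closed \slr\ 3-form on a neighbourhood of $A$ which represents the restriction of $\alpha$. Denote by $\Omega^3_+(M;\rho_r)$ the space of \slr\ 3-forms on $M$ equal to $\rho_r$ near $A$, by $\CL^3_+(M;\rho_r)$ the subspace of closed forms, and by $\CL^3_+(\alpha;\rho_r)$ the subspace of closed forms in the class $\alpha$. When $A=\emptyset$, the symbol $\rho_r$ is dropped.

\begin{Thm}[{Mayther \cite[Thm.\ 1.1]{May2}}]\label{main}
\slr\ 3-forms satisfy the relative $h$-principle, in the parametric sense of Definition \ref{hp}. Moreover, both of the inclusions
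\[
\CL^3_+(\alpha;\rho_r)\hookrightarrow\CL^3_+(M;\rho_r)\hookrightarrow\Omega^3_+(M;\rho_r)
\]
are homotopy equivalences. In particular, if $\Omega^3_+(M)\neq\emptyset$, then each class in $\dR(M)$ contains an \slr\ 3-form.
\end{Thm}

We shall in fact show that the two smaller spaces are strong deformation retracts of the largest.

The volume form $\vol_\rho=\theta^1\wedge\dots\wedge\theta^6$ depends only on the \slr\ 3-form $\rho$, and its integral over a closed manifold is the Hitchin functional $\mathcal{H}(\rho)$ \cite{Hit}. Our construction also recovers the application given in \cite{May2}.

\begin{Thm}[{Mayther \cite[Thm.\ 1.2]{May2}}]\label{hitchin}
Let $M$ be a closed, oriented 6-manifold or 6-orbifold. Then $\mathcal{H}$ is unbounded above on every non-empty $\CL^3_+(\alpha)$.
\end{Thm}

The proof in \cite{May2} corrects a 3-form along hyperplanes chosen in advance. Ampleness fails along some hyperplanes, so each correction has to leave the remaining hyperplanes in general position. This is arranged by the avoidance theorem of \cite{MdP}, together with three transversality arguments.

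Here the correction is made all at once, at the end. To add a given 3-form $\tau$ to $\rho$, we stretch a coframe adapted to $\rho$ until $\tau$ is small when measured in that coframe. Then $\tau$ can be added along a straight line, since the \slr\ condition is open. What makes this work is the identity \eqref{split}: it allows two of the six covectors to be stretched, at the price of merely rotating the other four, while $\rho$ changes by an almost exact form. The directions of oscillation are the covectors $\theta^j\pm\theta^{j+3}$ of the current form, so the bad hyperplanes never arise. Section \ref{reduce} reduces Theorem \ref{main} to a statement on $\R^6$, \S\ref{stretching} carries out the stretching, and \S\ref{corrugations} proves the one analytic lemma required, which concerns a single 1-form.

Enlarging a metric one direction at a time by fast oscillations is the idea of Nash \cite{Nash} and Kuiper \cite{Kui}. The Bessel function profile in \S\ref{corrugations} is the one used by Conti, De Lellis and Sz\'ekelyhidi \cite{CDS}, and it is applied through Theilli\`ere's corrugation formula \cite{The}. Freezing a non-closed 1-form on small cubes is likewise a standard device of convex integration; cf.\ \cite{Gro,Spr}. The contribution of this paper is the stretching construction of \S\ref{stretching} and its use in place of avoidance.

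\section{Preliminaries}

\subsection{\slr\ 3-forms and coframes}\label{coframes}

A \emph{coframe} on a real 6-dimensional vector space will mean a triple $\zeta=(\zeta_1,\zeta_2,\zeta_3)$ of complex covectors $\zeta_j=\xi_j+i\eta_j$ whose six real and imaginary parts form a basis. It determines an inner product
\[
g_\zeta=|\zeta_1|^2+|\zeta_2|^2+|\zeta_3|^2,\qquad\text{where }|\zeta_j|^2=\xi_j^2+\eta_j^2,
\]
and a 3-form
\[
\Phi(\zeta)=\tfrac12(\xi_1+\eta_1)\wedge(\xi_2+\eta_2)\wedge(\xi_3+\eta_3)+\tfrac12(\xi_1-\eta_1)\wedge(\xi_2-\eta_2)\wedge(\xi_3-\eta_3).
\]
Both are unchanged by cyclic permutations of $\zeta_1,\zeta_2,\zeta_3$. Expanding the products gives
\begin{equation}\label{split}
\begin{aligned}
\Phi(\zeta)&=\xi_1\wedge(\xi_2\wedge\xi_3+\eta_2\wedge\eta_3)+\eta_1\wedge(\xi_2\wedge\eta_3+\eta_2\wedge\xi_3)\\
&=\xi_1\wedge\Re(\bar\zeta_2\wedge\zeta_3)+\eta_1\wedge\Im(\zeta_2\wedge\zeta_3).
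\end{aligned}
\end{equation}

The forms $\Phi(\zeta)$ are exactly the \slr\ 3-forms. Orientation imposes no restriction, because exchanging $(\theta^1,\theta^2,\theta^3)$ with $(\theta^4,\theta^5,\theta^6)$ reverses it and preserves the model form. Thus $\Phi$ is an orbit map for $\GL(6;\R)$, and hence a smooth principal bundle over its image. This image is open \cite[\S2]{Hit}: the stabiliser has dimension $16=36-20$.

For a 3-form $\sigma$, let $|\sigma|_\zeta$ be the maximum of $\sigma(v_1,v_2,v_3)$ over $g_\zeta$-unit vectors $v_1,v_2,v_3$. For $L>0$,
\begin{equation}\label{scale}
g_{\zeta'}\geq L^2g_\zeta\quad\Longrightarrow\quad|\sigma|_{\zeta'}\leq L^{-3}|\sigma|_\zeta .
\end{equation}
By openness there is a number $c>0$, fixed from now on, such that
\begin{equation}\label{ball}
|\sigma|_\zeta\leq2c\quad\Longrightarrow\quad\Phi(\zeta)+\sigma\text{ is an \slr\ 3-form.}
\end{equation}
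The same $c$ serves for every $\zeta$, since any two coframes differ by a linear isomorphism. Norms without a subscript are Euclidean.

\subsection{Families and the relative $h$-principle}\label{families}

Manifolds are second countable, and spaces of forms carry the compact-open $C^\infty$ topology. Write $Z^3(M)$ for the Fr\'echet space of closed 3-forms. By de Rham's theorem the exact forms are those with vanishing periods. They therefore form a closed subspace, and the quotient $\dR(M)$ is again a Fr\'echet space.

The next definition is that of \cite[\S2.1]{May2}, except that $A$ need not be a polyhedron.

\begin{Defn}\label{hp}
Consider a closed set $A\subseteq M$ with an open neighbourhood $W$, and continuous maps $\alpha:D^q\to\dR(M)$ and $F_0:D^q\to\Omega^3_+(M)$ on the unit disc, $q\geq0$, such that:
\begin{enumerate}
\item $F_0(s)$ is closed and represents $\alpha(s)$ whenever $s\in\partial D^q$;
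\item $F_0(s)|_W$ is closed and represents $\alpha(s)|_W$ for every $s\in D^q$.
\end{enumerate}
The \emph{relative $h$-principle} asserts that, for all such data, there is a homotopy $F_t:D^q\to\Omega^3_+(M)$, stationary over $\partial D^q$ and on a neighbourhood of $A$, such that each $F_1(s)$ is closed and represents $\alpha(s)$.
\end{Defn}

Throughout, $P$ is a separable metrisable space of parameters. A \emph{family} of forms, functions or coframes on $M$ assigns a smooth object $\sigma_p$ to each $p\in P$, in such a way that all derivatives along $M$ (including the zeroth) are continuous on $P\times M$. A \emph{homotopy} is a family over $P\times[0,1]$. The subscript $p$ is usually omitted. We say that $\sigma$ is \emph{carried by} $\tau$ if $\supp\sigma_p\subseteq\supp\tau_p$ for every $p$. A homotopy $\sigma^t$ is carried by $\tau$ if every $\sigma^t-\sigma^0$ is.

In \S\S\ref{stretching}--\ref{corrugations}, a \emph{constant} means a continuous function $P\to(0,\infty)$. This is harmless, as $\dd$ differentiates only along $M$. Suppose that a condition holds for all sufficiently large (or small) numbers, with a threshold that is locally uniform in $p$. Averaging the local thresholds with a partition of unity on $P$ gives a constant which satisfies the condition at every $p$. All choices of large or small constants are made in this way. For $P=D^q$, ordinary numbers suffice.

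\subsection{Two facts about Fr\'echet spaces}

The following classical results are needed only to choose ordinary closed forms continuously.

\begin{Thm}[{Bartle--Graves, Michael; see \cite{Mic} and \cite[Ch.\ II, \S7]{BP}}]\label{BG}
A continuous linear surjection between Fr\'echet spaces has a continuous, possibly non-linear, right inverse.
\end{Thm}

\begin{Thm}[{Dugundji \cite[Thm.\ 4.1]{Dug}, applied to the identity of $C$}]\label{Dug}
Let $X$ be a subset of a Fr\'echet space, and let $C\subseteq X$ be non-empty, convex and closed in $X$. Then there is a continuous retraction $X\to C$.
\end{Thm}

\section{Reducing the $h$-principle to a local statement}\label{reduce}

We shall prove that, up to an exact term, any 3-form can be added to an \slr\ 3-form.

\begin{Thm}\label{absorb}
Let $\rho$ be a family of \slr\ 3-forms on $M$, and let $\tau$ be any family of 3-forms. Then there are a family of 2-forms $\beta$ and a homotopy of \slr\ 3-forms from $\rho$ to $\rho+\tau+\dd\beta$, both carried by $\tau$.
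\end{Thm}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{absorb}]
Take data as in Definition \ref{hp}, and a smooth function $\chi$ on $M$, supported in $W$ and equal to $1$ on an open set $W'\supseteq A$. The map
\begin{align*}
Z^3(M)\times\Omega^2(W)&\longrightarrow\big\{(a,\sigma)\in\dR(M)\times Z^3(W) : a|_W=[\sigma]\big\},\\
(\gamma,\mu)&\longmapsto\big([\gamma],\ \gamma|_W+\dd\mu\big)
\end{align*}
is a continuous linear surjection of Fr\'echet spaces. By Theorem \ref{BG}, the pair $(\alpha(s),F_0(s)|_W)$ has a preimage $(\gamma_s,\mu_s)$ depending continuously on $s$. The form
\[
\sigma_s=\gamma_s+\dd(\chi\mu_s)-F_0(s)
\]
vanishes on $W'$, and is exact when $s\in\partial D^q$. Put $\tau_s=\sigma_s-|s|\,\sigma_{s/|s|}$ for $s\neq0$, and $\tau_0=\sigma_0$. This family vanishes on $W'$ and over $\partial D^q$, and $F_0(s)+\tau_s$ is a closed form in the class $\alpha(s)$. Theorem \ref{absorb}, with $P=D^q$ and $\rho=F_0$, gives the homotopy required by Definition \ref{hp}.

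For the homotopy equivalences, let $X$ be the affine space of all 3-forms on $M$ equal to $\rho_r$ near $A$. Let $C\subseteq X$ consist either of the closed forms, or of the closed forms in the class $\alpha$. Then $C$ is convex and closed in $X$, and it contains a form $\gamma+\dd(\chi\mu)$ constructed as above. Let $\pi:X\to C$ be a retraction given by Theorem \ref{Dug}, and apply Theorem \ref{absorb} to
\[
P=\Omega^3_+(M;\rho_r),\qquad\rho_p=p,\qquad\tau_p=\pi(p)-p.
\]
Each $\tau_p$ vanishes near $A$, and $\tau_p=0$ for $p\in C$. The homotopy therefore stays in $P$, fixes $P\cap C$, and ends at $\pi(p)+\dd\beta_p\in P\cap C$. Thus $\CL^3_+(M;\rho_r)$ and $\CL^3_+(\alpha;\rho_r)$ are both strong deformation retracts of $\Omega^3_+(M;\rho_r)$. It follows that the inclusion between them is a homotopy equivalence too.
\end{proof}

A partition of unity reduces Theorem \ref{absorb} to the following special case.

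\begin{Prop}\label{local}
Theorem \ref{absorb} holds if $M=\R^6$, all the forms $\tau_p$ vanish outside one compact set $K$, and $\rho=\Phi(\zeta)$ for a family of coframes $\zeta$.
\end{Prop}

\begin{proof}[Proof of Theorem \ref{absorb}, assuming Proposition \ref{local}]
Choose a countable, locally finite, smooth partition of unity $(\chi_j)$ on $M$, with $\chi_j$ compactly supported in a chart $B_j\cong\R^6$ with origin $o_j$. Since $\Phi$ is a bundle, for each $j$ there is a countable, locally finite open cover $(P_{jk})_k$ of $P$ such that $p\mapsto\rho_p(o_j)$ lifts through $\Phi$ on each $P_{jk}$. Let $(\psi_{jk})_k$ be a subordinate partition of unity.

Any family $\rho'$ homotopic to $\rho$ through \slr\ 3-forms can be written as $\Phi(\zeta)$ over $P_{jk}\times B_j$. Indeed, $p\mapsto\rho'_p(o_j)$ lifts on $P_{jk}$ by the covering homotopy theorem. Parallel transport along the paths $t\mapsto\rho'_p(tx)$, for a fixed connection on the principal bundle $\Phi$, extends this lift to a family of coframes on $B_j$.

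List the forms $\psi_{jk}\chi_j\tau$ as $\tau^1,\tau^2,\dots$, and put $\rho^0=\rho$. Apply Proposition \ref{local} to these forms in turn, each over its own set $P_{jk}\times B_j$. This gives homotopies from $\rho^{n-1}$ to $\rho^n=\rho^{n-1}+\tau^n+\dd\beta^n$. The $n$th homotopy and $\beta^n$ are carried by $\tau^n$, so they extend trivially outside the closed set $\supp\psi_{jk}\times\supp\chi_j$.

Run the $n$th homotopy during the interval $[1-2^{1-n},1-2^{-n}]$. Near any point of $P\times M$, only finitely many of the homotopies move, so the result extends continuously to time $1$. It ends at $\rho+\tau+\dd\beta$, where $\beta=\sum_n\beta^n$, and both it and $\beta$ are carried by $\tau$.
\end{proof}

\begin{Rk}
The manifold $M$ may have boundary. In a boundary chart, read $\R^6$ as a closed half-space throughout, and use only the lattice points of that half-space in \S\ref{corrugations}.
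\end{Rk}

\section{Stretching a coframe}\label{stretching}

For the rest of the paper, $K\subset\R^6$ is compact, $\ell:P\times\R^6\to[0,\infty)$ is a continuous function vanishing outside $P\times K$, and
\[
L=\max(1,\ell).
\]
The only analytic input is the following lemma, proved in \S\ref{corrugations}. It says that a 1-form can be multiplied by a complex function of large modulus while changing by an almost exact form.

\begin{Lem}\label{corr}
Let $\xi$ be a family of real 1-forms on $\R^6$ and let $\eps>0$ be a constant. There are families of complex functions $h$ and $u$, carried by $\ell$, such that
\[
|e^h|\geq L,\qquad|u|\leq\eps,\qquad\big|(e^h-1)\xi-\dd u\big|\leq\eps.
\]
\end{Lem}

In the next proof, the modulus of $e^h$ stretches one covector and its argument rotates four others.

\begin{Prop}\label{stretch}
Let $\zeta$ be a family of coframes on $\R^6$ and let $\eps>0$ be a constant. There are a homotopy of coframes from $\zeta$ to some $\zeta'$ and a family of 2-forms $\beta$, both carried by $\ell$, such that
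\[
g_{\zeta'}\geq L^2g_\zeta\qquad\text{and}\qquad\big|\Phi(\zeta')-\Phi(\zeta)-\dd\beta\big|\leq\eps.
\]
\end{Prop}

\begin{proof}
Apply Lemma \ref{corr} to $\xi_1$ and to $\eta_1$, with a constant $\eps_1$ to be chosen, obtaining $(h,u)$ and $(\tilde h,\tilde u)$ respectively. Write $\phi=\Im h$ and $\tilde\phi=\Im\tilde h$, and define
\[
\zeta_1'=|e^h|\,\xi_1+i\,|e^{\tilde h}|\,\eta_1,\qquad
\zeta_2'=e^{i(\tilde\phi-\phi)/2}\,\zeta_2,\qquad
\zeta_3'=e^{i(\tilde\phi+\phi)/2}\,\zeta_3.
\]
Replacing $(h,\tilde h)$ by $(th,t\tilde h)$ for $t\in[0,1]$ gives a homotopy of coframes from $\zeta$ to $\zeta'$, carried by $\ell$. As quadratic forms,
\begin{equation}\label{onestep}
|\zeta_1'|^2\geq L^2|\zeta_1|^2,\qquad|\zeta_2'|^2=|\zeta_2|^2,\qquad|\zeta_3'|^2=|\zeta_3|^2.
\end{equation}

Passing from $\zeta$ to $\zeta'$ multiplies $\omega=\bar\zeta_2\wedge\zeta_3$ by $e^{i\phi}$ and $\tilde\omega=\zeta_2\wedge\zeta_3$ by $e^{i\tilde\phi}$. Hence, by \eqref{split},
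\[
\Phi(\zeta')=\Re\big(e^h\,\xi_1\wedge\omega\big)+\Im\big(e^{\tilde h}\,\eta_1\wedge\tilde\omega\big).
\]
Set $\beta=\Re(u\omega)+\Im(\tilde u\tilde\omega)$. Then
\begin{align*}
\Phi(\zeta')-\Phi(\zeta)-\dd\beta
={}&\Re\Big[\big((e^h-1)\xi_1-\dd u\big)\wedge\omega-u\,\dd\omega\Big]\\
&+\Im\Big[\big((e^{\tilde h}-1)\eta_1-\dd\tilde u\big)\wedge\tilde\omega-\tilde u\,\dd\tilde\omega\Big].
\end{align*}
The right-hand side vanishes outside $K$. The forms $\omega,\tilde\omega,\dd\omega,\dd\tilde\omega$ are independent of $\eps_1$ and bounded on $K$, locally uniformly in $p$. So the right-hand side has norm at most $\eps/3$ once $\eps_1$ is small enough.

Perform this step twice more, permuting the indices cyclically and starting each time from the coframe just obtained. By \eqref{onestep}, each $|\zeta_j|^2$ grows by a factor of at least $L^2$ in one step and is unchanged in the other two. Concatenating the three homotopies and adding the three 2-forms proves the proposition.
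\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Apply Proposition \ref{stretch} with $\ell=|\tau|_\zeta/c$. The remainder $r=\Phi(\zeta')-\rho-\dd\beta$ is carried by $\tau$, so it vanishes outside $K$, and we may take $\eps$ so small that $|r|_\zeta\leq c$. By \eqref{scale},
\[
|\tau-r|_{\zeta'}\leq L^{-3}(c\ell+c)\leq2c.
\]
By \eqref{ball}, the straight line from $\Phi(\zeta')$ to
\[
\Phi(\zeta')+\tau-r=\rho+\tau+\dd\beta
\]
consists of \slr\ 3-forms. Precede it by the image under $\Phi$ of the homotopy from $\zeta$ to $\zeta'$. The resulting homotopy and $\beta$ are carried by $\tau$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hitchin}]
Let $\rho\in\CL^3_+(\alpha)$, and write $\rho=\Phi(\zeta)$ on a chart $\R^6$ in the smooth part of $M$. Given $\lambda\geq1$, apply Proposition \ref{stretch} with $P$ a point and $\ell=\lambda$ on the unit ball $B$. For small $\eps$ we have $|\rho+\dd\beta-\Phi(\zeta')|_{\zeta'}\leq c$ on the chart, so $\rho+\dd\beta\in\CL^3_+(\alpha)$. By compactness of the ball in \eqref{ball}, there is a universal $\kappa>0$ such that $\vol_{\rho+\dd\beta}$ is at least $\kappa$ times the Riemannian volume form of $g_{\zeta'}$. Therefore $\mathcal{H}(\rho+\dd\beta)\geq\kappa\lambda^6\operatorname{Vol}(B,g_\zeta)$, and $\lambda$ is arbitrary.
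\end{proof}

\section{Lemma \ref{corr}: the corrugation of a 1-form}\label{corrugations}

It remains to construct $h$ and $u$. We freeze $\xi$ on the cubes of a fine grid and corrugate on one cube after another.

\begin{proof}[Proof of Lemma \ref{corr}]
\emph{The profile.} The Bessel function
\[
J(b)=\frac1{2\pi}\int_0^{2\pi}e^{ib\sin t}\,\dd t
\]
is real and decreases strictly from $1$ to $0$ on $[0,b_*]$, where $b_*$ is its first positive zero. For $b\in[0,b_*)$, put
\[
H(b,t)=ib\sin t-\log J(b),\qquad G(b,t)=\int_0^t\big(e^{H(b,t')}-1\big)\,\dd t'.
\]
Then $|e^H|=1/J(b)\geq1$, and $e^H$ has mean $1$ in $t$. Hence both $H$ and $G$ are smooth and $2\pi$-periodic in $t$. Both vanish when $b=0$.

\smallskip
\emph{The grid.} Define the constants $R=\max(1,2\max_K\ell)$ and $\eps'=\eps/(256R^{64})$. Choose a constant $\delta$ so small that
\begin{equation}\label{delta}
|\ell(x)-\ell(y)|\leq\tfrac12\quad\text{and}\quad|\xi(x)-\xi(y)|\leq\eps'
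\qquad\text{whenever }x\in K,\ \ y\in x+[-\delta,\delta]^6.
\end{equation}
Enumerate $\mathbb{Z}^6$ as $m_1,m_2,\dots$, and put $x_k=\delta m_k$ and $Q_k=x_k+(-\delta,\delta)^6$. Every point lies in at most $2^6=64$ of these cubes. Fix a smooth $\chi:\R^6\to[0,1]$ which is supported in $(-1,1)^6$ and equals $1$ on $[-\frac12,\frac12]^6$. Define $a_k\in[0,b_*)$ and the function $b_k$ by
\[
1/J(a_k)=\max\big(1,2\ell(x_k)\big),\qquad b_k(x)=a_k\,\chi\big((x-x_k)/\delta\big),
\]
and let $f_k$ be the linear function with $\dd f_k=\xi(x_k)$. All of these depend continuously on $p$.

If $a_k\neq0$, then $\ell(x_k)>\frac12$, so $x_k\in K$. Locally in $P$, this happens for only finitely many $k$. For such $k$, \eqref{delta} gives
\begin{equation}\label{active}
\ell>0\quad\text{and}\quad|\xi-\dd f_k|\leq\eps'\qquad\text{on }Q_k.
\end{equation}

\smallskip
\emph{The functions.} For constants $N_1,N_2,\dots$ chosen below, set $w_0=1$ and
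\[
h_k=H(b_k,N_kf_k),\qquad w_k=e^{h_1+\dots+h_k},\qquad u_k=\frac{w_{k-1}}{N_k}\,G(b_k,N_kf_k).
\]
Let $h=\sum_kh_k$ and $u=\sum_ku_k$. The functions $h_k$ and $u_k$ vanish wherever $b_k$ does. So the sums are finite locally in $P$, and by \eqref{active} they are carried by $\ell$.

Since $1\leq|e^{h_k}|\leq R$ and at most $64$ of the $h_k$ are non-zero at any point, we have $|e^h|\geq1$ and $|w_k|\leq R^{64}$. If $\ell(x)>1$, choose $k$ with $x\in x_k+[-\frac\delta2,\frac\delta2]^6$. Then $b_k(x)=a_k$, and \eqref{delta} gives
\[
|e^{h(x)}|\geq1/J(a_k)\geq2\ell(x_k)\geq2\ell(x)-1\geq\ell(x).
\]
Thus $|e^h|\geq L$ everywhere.

\smallskip
\emph{The frequencies.} Since $\partial_tG=e^H-1$, differentiation gives
\[
\dd u_k=(w_k-w_{k-1})\,\dd f_k+E_k,\qquad
E_k=\frac1{N_k}\big(G\,\dd w_{k-1}+w_{k-1}\,\partial_bG\,\dd b_k\big),
\]
where $G$ and $\partial_bG$ are evaluated at $(b_k,N_kf_k)$. By periodicity, these two functions are bounded independently of $N_k$. Moreover, $w_{k-1}$ involves only $N_1,\dots,N_{k-1}$, and $u_k$ and $E_k$ vanish outside $Q_k$. We may therefore choose $N_1,N_2,\dots$ in turn so large that
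\[
|u_k|\leq2^{-k-1}\eps\qquad\text{and}\qquad|E_k|\leq2^{-k-1}\eps.
\]
In particular, $|u|\leq\eps$. Finally, the telescoping sum $e^h-1=\sum_k(w_k-w_{k-1})$ gives
\[
(e^h-1)\xi-\dd u=\sum_k(w_k-w_{k-1})(\xi-\dd f_k)-\sum_kE_k.
\]
At any point, the first sum has at most $64$ non-zero terms, and by \eqref{active} each has norm at most $2R^{64}\eps'$. The right-hand side therefore has norm at most $128R^{64}\eps'+\eps/2=\eps$.
\end{proof}

With Lemma \ref{corr} established, Theorems \ref{absorb}, \ref{main} and \ref{hitchin} are proved.

\end{document}
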